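\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}
\def\Ref{{\rm Re}\,f}

\begin{document}

\title{\bf Soft Terms and Vacuum Energy to All Loop Orders\\
in Supergravity with Many Multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In supergravity with $N$ chiral multiplets and a cutoff $\Lambda$, the vacuum energy and the soft terms are corrected at every order in $\epsilon=N\Lambda^2/16\pi^2M_P^2$. We sum these corrections to all loop orders, at leading order in $1/N$, using a locally supersymmetric cutoff. No flavor symmetry is assumed: the Taylor coefficients of the K\"ahler potential need only be bounded in operator norm. The sum is given by the K\"ahler--Ricci flow of the matter manifold, followed by a rescaling by $1-\epsilon/3$. We determine when the one loop term suffices, obtain closed expressions for the soft parameters of string inspired models, and exhibit flavor violation that cannot be inferred from one loop.
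\end{abstract}

\noindent {\bf 1. Introduction}

\medskip
A hidden sector supergravity (SUGRA) model predicts the superpartner spectrum through the values of its soft parameters near the Planck scale. These values are normally computed at tree level \cite{kl,bim}. Dilaton dominated breaking, for instance, gives $m_0^2=m_{1/2}^2/3$ and $A=-m_{1/2}$ for the scalar mass, the gaugino mass and the trilinear coupling. Loops with Planck suppressed couplings correct such relations by powers of $\Lambda^2/16\pi^2M_P^2$, where $\Lambda$ is the cutoff and $M_P$ the reduced Planck mass. Each loop can also bring a sum over the $N$ chiral multiplets, so the expansion parameter is
\be
\epsilon=\frac{N\Lambda^2}{16\pi^2M_P^2}.
\label{eps}
\ee
With $\Lambda\sim M_P$ and $N$ between $50$ and several hundred, it need not be small.

Choi, Kim and Nilles \cite{ckn} noticed that the hidden sector potential energy $V_h$ must then be nonzero if the full vacuum energy $V_{\rm eff}$ is to vanish. Choi, Kim and Park \cite{ckp} examined this in a toy model with explicitly broken supersymmetry. They wrote $V_h=-\epsilon m_0^2M_P^2$, with $\epsilon$ given by Eq.~(\ref{eps}) when matter loops dominate, and inserted this value in the tree level formulae. For the dilaton case they obtained
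\be
m_0^2=\frac{m_{1/2}^2}{3+2\epsilon},\qquad A=-m_{1/2}.
\label{old}
\ee

Choi, Lee and Mu\~noz \cite{clm} later extracted the soft terms from the one loop SUGRA Lagrangian of Ref.~\cite{gj}. They found flavor violating masses, and conjectured that at higher orders the vacuum energy in the soft masses is the fully corrected one. Gaillard and Nelson \cite{gn} repeated the analysis with a supersymmetric Pauli--Villars regulator, for which the one loop terms amount to a correction of the K\"ahler potential. They proposed to sum the leading powers of $\epsilon$ by putting this corrected potential into the tree level Lagrangian. That prescription leaves out the irreducible graphs with two or more loops, which can be of the same order in $N$. Other higher loop results concern different effects, such as quadratic divergences proportional to Yukawa couplings \cite{bpr} and logarithms in global supersymmetry \cite{gnn,imt}. To our knowledge the terms of order $\epsilon^2$ and beyond have not been computed in a general SUGRA model.

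In this paper we compute all of them. Let $K$ be the tree level K\"ahler potential and $f$ the gauge kinetic function. For a supersymmetric form of the momentum cutoff used in Refs.~\cite{ckp,clm}, we find
\be
K_{\rm eff}=\Big(1-\frac{\epsilon}{3}\Big)\big(K_\tau-\tau\ln\det\Ref\big)+{\rm const},
\qquad N\tau=\frac{\epsilon}{1-\epsilon/3},
\label{main}
\ee
where $K_\tau$ solves the K\"ahler--Ricci flow in the matter fields,
\be
\frac{\partial K_\tau}{\partial\tau}=\ln\det\big(\partial_i\partial_{\bar j}K_\tau\big),
\qquad K_{\tau=0}=K.
\label{flow}
\ee
The error is $O(1/N)$ at each order in $\epsilon$. The proof covers any cutoff profile, with the logarithm replaced by a known function.

Eq.~(\ref{flow}) has appeared in globally supersymmetric sigma models as a truncation of the Wilson renormalization group \cite{cl,hi}. Truncations of this kind are known to be exact at large $N$ in $O(N)$ invariant models, where cactus graphs dominate \cite{wh,mzj}. Such a symmetry would, however, assume away the flavor problem. We show that a bound on the couplings can take its place, and we carry the result over to local supersymmetry. We then derive the soft parameters that replace Eq.~(\ref{old}).

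\bigskip
\noindent {\bf 2. Summation of Power Divergences and the Resulting Soft Parameters}

\medskip
In this section we derive Eqs.~(\ref{main}) and (\ref{flow}). The model has a fixed number of hidden fields $h^\alpha$, $N$ matter fields $\phi^i$, and $N_G$ gauge multiplets, with $N_G$ at most of order $N$. It is specified by $K(h,\bar h,\phi,\bar\phi)$, $W(h,\phi)$ and $f_{ab}(h)$. The fields are in Planck units, and $g$ denotes the $N\times N$ matrix $K_{i\bar j}$.

We first say what it means for the couplings to be of order one. A derivative with $p$ indices $i$ and $q$ indices $\bar j$, taken at the background point of interest, is a linear map $(\mathbb C^N)^{\otimes p}\to(\mathbb C^N)^{\otimes q}$. We call a function $O(N^a)$ if the operator norm of each of its derivatives, including those in the other background fields, is at most $cN^a$. The constant $c$ may depend on the order of the derivative but not on $N$. Our assumption is
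\be
K=O(1),\qquad g>0,\qquad \|g^{-1}\|=O(1).
\label{hyp}
\ee
The first condition allows any fixed smooth function of finitely many bilinears $\phi^\dagger Q\phi$ with bounded matrices $Q$. It allows $\sum_{ij}X_{ij}|\phi^i|^2|\phi^j|^2$ with arbitrary bounded entries $X_{ij}$, as considered in Ref.~\cite{clm}, and a Higgs bilinear $H_1H_2$.\footnote{Some such condition is needed. With $N^4$ unrelated quartic couplings of order one, the three loop graph with two vertices joined by four lines has a flavor factor $N^4$, and the expansion is no longer in $\epsilon$.}

We integrate over the matter and gauge multiplets, and treat the hidden and gravity multiplets at tree level, as is usual for gravity at large $N$ \cite{tomb}. Superpotential and gauge interactions are left out of the loops. They produce the ordinary running, and corrections with additional powers of those couplings. We also drop terms suppressed by $m_{3/2}/\Lambda$.

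\medskip
{\it (a) The cutoff}\,: A cutoff that preserves local supersymmetry must be a superfield. We use conformal supergravity \cite{conf} with chiral compensator $C$, and introduce a real auxiliary superfield $U$ of Weyl weight two. With $u=U/|C|^2$ and $\Phi=C\phi$, we take
\begin{align}
{\cal L}={}&\int d^4\theta\,\Big[UK+3U\ln u-3U+\Phi^\dagger\, r\Big(\frac{\cal D}{16\pi^2\tau}\Big)\Phi\Big]\nonumber\\
&+\Big[\int d^2\theta\,\Big(C^3W+\frac14 f_{ab}{\cal W}^a{\cal W}^b\Big)+{\rm h.c.}\Big],
\qquad {\cal D}=-\frac1{16}\bar\nabla^2U^{-1}\nabla^2 .
\label{L}
\end{align}
The integrals stand for the superconformal $D$ and $F$ densities. For $r=0$ the equation for $U$ gives $u=e^{-K/3}$, and the first line becomes the standard $-3|C|^2e^{-K/3}$.

In terms of Weyl and chiral weights, $\nabla^2$ maps primary superfields of weights $(1,1)$ to $(2,-2)$, and $\bar\nabla^2$ maps $(0,-2)$ to $(1,1)$. Hence ${\cal D}\Phi$ is again a chiral multiplet of weight one, and Eq.~(\ref{L}) is locally supersymmetric for every function $r$. On a constant background ${\cal D}=p^2/U$, with $p$ the Euclidean momentum. The argument of $r$ is therefore
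\be
x=p^2/\Lambda^2,\qquad \Lambda^2=16\pi^2\tau U .
\label{cut}
\ee
We take $r\ge0$, with $r=0$ for $x\le1-\delta$, and let $1/(1+r)$ fall smoothly to zero at $x=1$ and remain zero beyond. The measure is normalized so that for $UK=\Phi^\dagger\Phi$ the integral is that of $N$ free conformally coupled multiplets.

The gauge multiplets are treated in the same way. In the gauge $U=1$ we add a covariant higher derivative term, quadratic in $\nabla^\alpha{\cal W}_\alpha$, which replaces $\Ref$ by $\Ref+r(x)$ on constant backgrounds. The large $N$ limit is taken at fixed
\be
t=N\tau .
\ee

\medskip
{\it (b) Supergraphs}\,: The loops generate only $D$-terms \cite{grs}. By superconformal invariance, the two derivative part is $U$ times a function of $u$, $h$ and $\phi$. This function can be read off from one particle irreducible vacuum supergraphs on a flat background, with all derivatives of the background superfields dropped. Purely holomorphic terms in the fluctuations then integrate to zero. Each propagator joins an index $\bar j$ to an index $i$ and so carries an arrow. It is the free massless chiral superpropagator multiplied by $U^{-1}G(x)$, where
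\be
G(x)=\big(g+r(x)/u\big)^{-1},\qquad \|G(x)\|\le\|g^{-1}\|,\qquad G(x)=0\ \ {\rm for}\ x\ge1 .
\label{G}
\ee
The vertices are $U$ times the third and higher derivatives of $K$. A graph with $V$ vertices, $E$ lines and $L=E-V+1$ loops is proportional to $U^{V-E}\Lambda^{2L}$, that is, to $U\tau^L$.

The free superpropagator is minus the chiral projector. A closed chain of $n$ equally oriented lines with constant insertions therefore collapses to a single line, and gives
\be
(-1)^{n-1}\int\frac{d^4p}{(2\pi)^4p^2}=(-1)^{n-1}\,U\tau\int dx .
\label{ring}
\ee
At one loop the matter fields thus contribute $U\tau\,\Tr\ell(ug)$, where
\be
\ell(z)=\int_0^1dx\,\ln\frac{z+r(x)}{1+r(x)} .
\label{ell}
\ee
The gauge multiplets are free in our approximation. They give only a one loop term, of the same form and opposite sign \cite{brig}. The effective $D$-term is then
\be
\int d^4\theta\;U\big[{\cal K}-\tau\Tr\ell(\Ref)+3\ln u-3\big],\qquad
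{\cal K}=K+\tau\Tr\ell(ug)+\sum_{L\ge2}\tau^L{\cal K}_L ,
\label{Leff}
\ee
where ${\cal K}_L$ is the sum of the finitely many matter graphs with $L$ loops.

After the $D$-algebra, each graph is the integral of a kernel independent of $N$ and $r$, multiplied by a flavor contraction of the vertices with the matrices $G(x)$. The kernel is absolutely integrable over the region where all $x\le1$. Indeed, suppose that a set of lines becomes soft. Each connected piece of the hard lines is local in $\theta$ and polynomial in the spinor derivatives acting on the soft lines \cite{grs}. Shrinking these pieces leaves a graph with $d^4\theta$ vertices and $l\ge1$ soft loops, whose infrared degree is at least $2l>0$. Power counting \cite{lz} then gives convergence. The growth of a graph with $N$ is thus bounded by that of its flavor contraction.

\medskip
{\it (c) Powers of $N$}\,: By a circuit we mean a closed path of internal lines that repeats no vertex, including a line from a vertex to itself. A circuit is {\it oriented} if all its arrows run the same way round.

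Suppose that cutting $k$ lines of a graph leaves no oriented circuit. The vertices can then be ordered so that all uncut lines run forward. The cut graph is a product of permutations of tensor factors and of operators $T\otimes1$, where $T$ is a vertex or a matrix $G$. Its norm is $O(1)$ by Eqs.~(\ref{hyp}) and (\ref{G}). Each cut line is restored by a partial trace over $\mathbb C^N$, which increases the norm by at most a factor $N$. The contraction therefore has norm at most $cN^k$, with or without external legs.\footnote{Bounds of this type for traces of tensors are studied by Collins and Yuan \cite{cy}.}

In a connected graph with $L$ loops we may cut all lines outside a spanning tree, so that $k=L$. If the graph has a circuit that is not oriented, we can do better. Choose a spanning tree containing all lines of that circuit but one, and leave the last line uncut as well. The only surviving circuit is the chosen one, so $k=L-1$ suffices.

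Differentiating with respect to $\phi$ or $h$ acts on a vertex or inserts a new vertex on a line, since $\partial G=-G(\partial g)G$. Also $u\partial_uG=G-GgG$ is bounded. These operations change neither $L$ nor the orientation of any circuit. Hence
\be
\text{a graph with $L$ loops is}\quad
\begin{cases}
O(N^{L}) & \text{always},\\
O(N^{L-1}) & \text{if some circuit is not oriented}.
\end{cases}
\label{count}
\ee

If all circuits are oriented, no two of them share more than one vertex. Otherwise there would be two vertices joined by three paths with no other vertex in common. Any two of these paths form a circuit and must run in opposite directions, which is impossible for three paths. An irreducible graph with only oriented circuits thus consists of oriented rings joined at vertices in the pattern of a tree. We call it a cactus. Let ${\cal C}=\sum_L\tau^L{\cal C}_L$ be the sum of the tree term, the one loop term and all cacti. Eq.~(\ref{count}) gives
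\be
{\cal K}_L={\cal C}_L+O(N^{L-1}).
\label{KC}
\ee

\medskip
{\it (d) The sum of the cacti}\,: Each ring of a cactus has its own momentum. An outermost ring is evaluated by Eq.~(\ref{ring}) and leaves a constant insertion at the vertex where it was attached. Working inward, we find that every ring with $n$ lines contributes $(-1)^{n-1}\tau\int dx$, with $G(x)$ on each of its lines.

It follows that $\partial_\tau{\cal C}$ is the sum of cacti with one marked ring. Removing the lines of that ring leaves a separate cactus at each of its vertices. Let $\Sigma$ be the matrix obtained by summing all cacti with at least one ring and with two external legs $i,\bar j$ {\it at the same vertex}. Including the cyclic symmetry factor of the marked ring, we have
\be
\partial_\tau{\cal C}=\Tr\ell(ug)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\int_0^1dx\,\Tr\big(G(x)\Sigma\big)^n
=\Tr\ell\big(u(g+\Sigma)\big).
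\label{mark}
\ee
Differentiating ${\cal C}$ with respect to the fields attaches legs in all possible ways, so
\be
{\cal C}_{i\bar j}=(g+\Sigma+\Sigma')_{i\bar j},
\ee
where $\Sigma'$ collects the cacti whose two legs are at {\it different} vertices.

Now replace $\Sigma$ by $\Sigma+\Sigma'$ in Eq.~(\ref{mark}). In every new term the marked ring enters some cactus at one vertex and leaves it at another. Completing the ring by paths through the inserted cacti gives a circuit that shares a line with a ring of that cactus. By part (c) the graph then has a circuit that is not oriented. At order $\tau^{L-1}$ it has $L$ loops, and is therefore $O(N^{L-1})$. Thus
\be
\partial_\tau{\cal C}=\Tr\ell(u\,{\cal C}_{i\bar j})+\sum_{L\ge2}\tau^{L-1}O(N^{L-1}).
\label{approx}
\ee

Let $J=\sum_L\tau^LJ_L$ be the power series solution of
\be
\partial_\tau J=\Tr\ell(uJ_{i\bar j}),\qquad J_0=K .
\label{gen}
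\ee
Then $J_1={\cal C}_1=O(N)$. For $L\ge2$, $J_L$ is a finite linear combination of terms
\[
\int_0^1dx\,\Tr\big[G\,\partial\bar\partial J_{l_1}\cdots G\,\partial\bar\partial J_{l_n}\big],
\qquad l_m\ge1,\quad l_1+\dots+l_n=L-1 .
\]
Assume that $J_l=O(N^l)$ and ${\cal C}_l-J_l=O(N^{l-1})$ for $1\le l<L$. The trace costs at most one factor of $N$, so each term is $O(N^L)$. Replacing the $J_l$ by ${\cal C}_l$ changes it by $O(N^{L-1})$. With Eq.~(\ref{approx}) this proves both estimates for $l=L$. By induction and Eq.~(\ref{KC}),
\be
{\cal K}=J+\sum_{L\ge2}t^L\,O(1/N).
\label{thm}
\ee
This is our basic result. It holds for every $K$ obeying Eq.~(\ref{hyp}) and for every profile $r$. Since the estimate is in operator norm, it controls each entry of the soft mass matrix, and not only its trace.

The same counting applies to the loops we have omitted. Lines of $h$, $U$ or the gravity multiplet can be cut at no cost in $N$. If one of them lies on a circuit, cutting them leaves at most $L-1$ loops. Such graphs are therefore also down by $1/N$, provided that they are cut off at a comparable scale.

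\medskip
{\it (e) Soft parameters}\,: The field $U$ enters Eq.~(\ref{Leff}) algebraically. Its tree level equation $K+3\ln u=0$ is nondegenerate, so it can be eliminated order by order. For any profile, what remains is a standard SUGRA Lagrangian with the original $W$ and $f$ and a new K\"ahler potential.

The elimination is explicit for a sharp cutoff, $\delta\to0$, which we take after the expansion in $m_{3/2}/\Lambda$. The bounds above are uniform in $\delta$, and each coefficient has a limit by dominated convergence. In this limit $G=g^{-1}$ for $x<1$ and $\ell(z)=\ln z$. Hence $J=K_\tau+t\ln u$, with $K_\tau$ given by Eq.~(\ref{flow}). Writing $P=K_\tau-\tau\ln\det\Ref$, the integrand of Eq.~(\ref{Leff}) becomes
\be
U\big[P+(3+t)\ln u-3\big].
\ee
It is stationary at $\ln u=-(P+t)/(3+t)$, where it equals $-(3+t)U$. Equating this to $-3|C|^2e^{-K_{\rm eff}/3}$ gives
\be
K_{\rm eff}=\frac{3\,(P+t)}{3+t}-3\ln\Big(1+\frac t3\Big),\qquad M_P^2=\Big(1+\frac t3\Big)U .
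\label{Keff}
\ee
By Eq.~(\ref{cut}), the parameter (\ref{eps}) formed with this physical Planck mass is $\epsilon=3t/(3+t)$. This establishes Eq.~(\ref{main}). Note that $\epsilon<3$ for all $t>0$.

We now expand
\[
K_{\rm eff}=\tilde K'+Z'_{i\bar j}\phi^i\bar\phi^{\bar j}+\tfrac12\big(Y'_{ij}\phi^i\phi^j+{\rm h.c.}\big)+\dots,
\]
assuming as usual that symmetries forbid terms linear in $\phi$. When $W$ has no bilinear term, the standard formulae \cite{kl} give
\begin{align}
m^2_{i\bar j}&=(V_{\rm eff}+m_{3/2}^2)Z'_{i\bar j}
-F^\alpha\bar F^{\bar\beta}\big(\partial_\alpha\partial_{\bar\beta}Z'-\partial_\alpha Z'\,Z'^{-1}\partial_{\bar\beta}Z'\big)_{i\bar j},\nonumber\\
B_{ij}&=\big[V_{\rm eff}+2m_{3/2}^2+m_{3/2}(F^\alpha D_\alpha-\bar F^{\bar\alpha}\partial_{\bar\alpha})
-F^\alpha\bar F^{\bar\beta}D_\alpha\partial_{\bar\beta}\big]Y'_{ij},\nonumber\\
V_{\rm eff}&=F^\alpha\bar F^{\bar\beta}\tilde K'_{\alpha\bar\beta}-3m_{3/2}^2 .
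\label{soft}
\end{align}
Here $D_\alpha$ contains the connection of $Z'$, and $F^\alpha$ and $m_{3/2}$ are computed from $K_{\rm eff}$. The energy in the first two lines is the full vacuum energy, including all the loops we have summed. This confirms the conjecture of Ref.~\cite{clm} to all orders in $\epsilon$, at leading order in $1/N$.

As a check, consider one loop, where $\delta K=\tau\ln(\det g/\det\Ref)-tK/3$. Let $z^I=(h,\phi)$ and ${\cal R}_{I\bar J}=\partial_I\partial_{\bar J}\ln(\det g/\det\Ref)$. The potential $V$ changes by $-F^I\bar F^{\bar J}\delta K_{I\bar J}$, plus terms proportional to $\delta K$ and its first derivatives. In the gauge $U=1$ the kinetic term is multiplied by $1+t/3$, and the potential by the square of this factor. Apart from the terms just mentioned, the scalar Lagrangian is
\be
(K_{I\bar J}+\tau{\cal R}_{I\bar J})\,\partial z^I\partial\bar z^{\bar J}
-(1+t)V-t\,m_{3/2}^2+\tau{\cal R}_{I\bar J}F^I\bar F^{\bar J}.
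\label{check}
\ee
This is precisely the part of Eq.~(1) of Ref.~\cite{clm} that is enhanced by $N$ or $N_G$. It includes the matter contribution to the vacuum energy used in Refs.~\cite{ckn,ckp}. The remaining terms are of the kind that supersymmetry requires and an ordinary cutoff misses \cite{gn}.

Beyond one loop, let ${\rm Ric}=-\partial\bar\partial\ln\det g$ be the Ricci tensor of the matter metric and $R$ its trace. Eq.~(\ref{flow}) implies $\partial_\tau g=-{\rm Ric}$, and so $\partial_\tau\ln\det g=-R$ and $\partial_\tau R=g^{\bar ji}R_{,i\bar j}+|{\rm Ric}|^2$. Hence
\be
K_\tau=K+\tau\ln\det g-\frac{\tau^2}{2}R-\frac{\tau^3}{6}\big(g^{\bar ji}R_{,i\bar j}+|{\rm Ric}|^2\big)+\dots
\label{series}
\ee
Since $R$ is generically of order $N^2$, the two loop term survives at large $N$. The function $K+\tau\ln\det g+c(\tau)$ solves the flow if and only if $\det(1-\tau g^{-1}{\rm Ric})=e^{c'(\tau)}$. Thus {\it the flow stops at one loop, up to a constant, exactly when the eigenvalues of $g^{-1}{\rm Ric}$ are independent of all the fields}. This covers products of K\"ahler--Einstein spaces with fixed Einstein constants, such as the untwisted sectors $SU(n+1,1)/U(n+1)$ of orbifolds. In other models the higher terms of Eq.~(\ref{series}) are needed.

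Power divergences depend on the physics at the cutoff \cite{gn}, and Eq.~(\ref{thm}) allows us to follow this dependence. The profile enters only through $\ell$. The proof is carried out at fixed $h$, so $\tau$ may be a function of the hidden fields. One may also give the regulator a weight $w=u^{1-b}y(h,\bar h)$, replacing $\Phi^\dagger$ by $w\Phi^\dagger$ and $U^{-1}\nabla^2$ by $(Uw)^{-1}\nabla^2w$. This changes $u$ to $u/w$ in Eq.~(\ref{gen}). For a sharp cutoff and constant $\tau$ the result is $K_{\rm eff}=3(P-t\ln y)/(3+bt)+{\rm const}$.

At given $F^\alpha$, differences of normalized scalar masses squared are therefore independent of $b$ and $y$, while their common shift is not. Our choice $b=y=1$ reproduces Eq.~(\ref{check}), and so extends the calculations of Refs.~\cite{ckp,clm}. It refers to a definite K\"ahler frame, which below is the one in which $K$ is written.

\bigskip
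\noindent {\bf 3. Superpartner Masses as Functions of $\epsilon$}

\medskip
In this section we set $V_{\rm eff}=0$ and solve the flow for specific models. We begin with
\be
K=\tilde K(h,\bar h)+{\cal P}(x_1,\dots,x_N)+\big(Y(h,\bar h)H_1H_2+{\rm h.c.}\big),
\qquad x_i=Z_i(h,\bar h)|\phi^i|^2 ,
\label{class}
\ee
where ${\cal P}=\sum_ix_i+\dots$ is otherwise restricted only by Eq.~(\ref{hyp}). This class contains minimal SUGRA, the no scale models, and the orbifold models of Ref.~\cite{clm} with quartic terms $X_{ij}x_ix_j$. We take $f_{ab}=f_a\delta_{ab}$.

The Higgs bilinear does not contribute to $g$. At fixed $h$, the linear substitution $\phi^i\to Z_i^{-1/2}\phi^i$ removes $h$ from ${\cal P}$ and extracts a factor $\prod_iZ_i$ from $\det g$. Therefore
\be
K_\tau=\tilde K+\tau\sum_i\ln Z_i+{\cal P}_\tau(x)+(YH_1H_2+{\rm h.c.}),
\ee
where ${\cal P}_\tau$ solves a flow equation with no reference to $h$. Each $Z'_i$ is then a constant multiple of $Z_i$. Using $(1-\epsilon/3)\tau=\epsilon/N$, we also have
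\be
\tilde K'=\tilde K-\frac{\epsilon}{N}\Big[\sum_i\Big(\frac{\tilde K}{3}-\ln Z_i\Big)+\sum_a\ln\Ref_a\Big]+{\rm const}.
\label{Kt}
\ee
The last sum runs over all $N_G$ gauge multiplets.

Define $|F|^2=F^\alpha\bar F^{\bar\beta}\tilde K_{\alpha\bar\beta}$ and the tree level expressions
\be
\hat m_i^2=F^\alpha\bar F^{\bar\beta}\partial_\alpha\partial_{\bar\beta}\Big(\frac{\tilde K}{3}-\ln Z_i\Big),\quad
\hat a_i=F^\alpha\partial_\alpha\Big(\frac{\tilde K}{3}-\ln Z_i\Big),\quad
M_a=F^\alpha\partial_\alpha\ln\Ref_a ,
\ee
all evaluated with the true $F^\alpha$. For a constant Yukawa coupling, the trilinear parameter is $A_{ijk}=F^\alpha\partial_\alpha(\tilde K'-\ln Z'_iZ'_jZ'_k)$. Eqs.~(\ref{soft}) and (\ref{Kt}) give, for normalized fields,
\begin{align}
m_i^2&=\hat m_i^2-\frac{\epsilon}{3N}\Big(\sum_l\hat m_l^2-\sum_a|M_a|^2\Big),\nonumber\\
A_{ijk}&=\hat a_i+\hat a_j+\hat a_k-\frac{\epsilon}{N}\Big(\sum_l\hat a_l+\sum_aM_a\Big).
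\label{exact}
\end{align}
Although linear in $\epsilon$, these expressions contain all loop orders. The couplings $X_{ij}$ have dropped out. The nonuniversal masses proportional to $\sum_jX_{ij}$, found in Ref.~\cite{clm} with an ordinary cutoff, are absent at every order with the supersymmetric one.

The hidden sector potential energy follows from the same equations:
\be
V_h\equiv|F|^2-3m_{3/2}^2=\frac{\epsilon}{N}\Big(\sum_l\hat m_l^2-\sum_a|M_a|^2\Big).
\label{Vh}
\ee
It has the magnitude anticipated in Refs.~\cite{ckn,ckp}.\footnote{The sign is opposite because those papers use the tree level value of $F^\alpha$. To first order, and at a point where $\delta K$ and its gradient vanish, the correction to $F^\alpha$ raises $|F|^2$ by twice the right hand side of Eq.~(\ref{Vh}).} Its effect is not obtained by substitution in the tree level formulae, however, because the loops that cancel $V_h$ also contribute directly to the soft terms. We now turn to the two scenarios studied in Ref.~\cite{ckp}, and then to a model outside the class (\ref{class}).

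\medskip
{\it (i) Dilaton dominated case}\,: Let $K=-\ln(S+\bar S)+\hat K$ and $f_a=S$, with $\hat K$ independent of $S$ and only $F^S\ne0$. Here $\hat K$ need not have the form (\ref{class}), since the flow generates no dependence on $S$. By Eq.~(\ref{main}), the dilaton enters $K_{\rm eff}$ only through $-k\ln(S+\bar S)$, where
\be
k=1-\frac{\epsilon}{3}+\frac{\epsilon N_G}{N}=1-\frac{(N-3N_G)\Lambda^2}{48\pi^2M_P^2}.
\ee
With $m_{1/2}=F^S/(S+\bar S)$ taken real, the condition $V_{\rm eff}=0$ reads $3m_{3/2}^2=k\,m_{1/2}^2$. The scalar masses are universal, and
\be
m_0^2=m_{3/2}^2=\frac k3\,m_{1/2}^2,\qquad A=-k\,m_{1/2}.
\label{dil}
\ee
If the $\mu$ term comes from $\hat K$, Eq.~(\ref{soft}) also gives $B_{H_1H_2}=2m_0\mu$.

Eq.~(\ref{dil}) replaces Eq.~(\ref{old}). Even for $N_G\ll N$, as assumed in Ref.~\cite{ckp}, the first order shift of $m_0^2$ is half as large, and $A$ is shifted too. The cutoff cancels from the relation
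\be
3m_0^2=-A\,m_{1/2},
\label{rule}
\ee
which holds for all $\epsilon$ and which Eq.~(\ref{old}) violates.

For the first two generations the running is driven by the gaugino masses, so a common shift of the masses squared is carried unchanged to the weak scale. With the minimal particle content, Ref.~\cite{ckp} finds $M^2_{l_L}\simeq m_0^2+0.63\,m_{1/2}^2$. Taking $N=49$, $N_G=12$ and $\Lambda=M_P$ gives $\epsilon=0.31$ and $k=0.97$. The slepton mass is then lowered by $0.5\%$, against $3\%$ from Eq.~(\ref{old}). Because $N-3N_G$ is only $13$, the omitted terms without a factor of $N$ may be comparable here. For $N=300$ and $N_G=65$, numbers quoted for $Z_3$ orbifolds in Ref.~\cite{gn}, the same cutoff gives $3m_0^2/m_{1/2}^2=0.78$, against $0.44$.

\medskip
{\it (ii) Moduli dominated case}\,: For $K=-3\ln(T+\bar T-\phi^\dagger\phi)$ and $f_a$ independent of $T$, all of $\hat m_i^2$, $\hat a_i$ and $M_a$ vanish. Eq.~(\ref{Kt}) gives $\tilde K'=\tilde K+{\rm const}$. The no scale form of $\tilde K$ and the conditions $m_0=A=0$ thus survive to all orders in $\epsilon$.

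A Green--Schwarz correction to $\tilde K$ produces a universal mass $\hat m^2=\delta_0|F|^2/3$, where $\delta_0$ is a string loop factor \cite{bim,ckp}. The $|M_a|^2$ are of second order in such factors, and Eq.~(\ref{exact}) gives
\be
m_0^2=\frac13\Big(1-\frac\epsilon3\Big)\delta_0|F|^2 .
\ee
Hidden sector loops can add terms of order $\tau m_{3/2}^2$, which are negligible only if $\tau\ll\delta_0$. These are the terms estimated for this case in Ref.~\cite{ckp}. They are subleading in $1/N$, and we have not computed them.

\medskip
{\it (iii) Flavor dependent curvature}\,: Divide the fields into families of $n=O(N)$ members, and let $\rho_k$ be the sum of $|\phi^i|^2$ over family $k$. Take
\be
K=\tilde K+\sum_k\Big(\rho_k+\frac12\gamma_k\rho_k^2\Big),\qquad \gamma_k=\gamma+\beta_k|h|^2 ,
\ee
with the vacuum at $h=0$. The tree level masses are universal.

At $\phi=0$ every vertex has as many incoming as outgoing legs, so $\Sigma'=0$. In $\Sigma$, the vertex carrying the two external legs has exactly one ring attached. Summing the insertions on that ring gives $\tau(g+\Sigma)^{-1}$. With $s=n\tau$, the eigenvalue $z_k$ of $g+\Sigma$ on family $k$ therefore obeys, at leading order in $N$,
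\be
z_k=1+\frac{\gamma_ks}{z_k},\qquad\text{so that}\qquad z_k=\frac12\Big(1+\sqrt{1+4\gamma_ks}\Big).
\ee
Since $Z'_k=(1-\epsilon/3)z_k$, Eq.~(\ref{soft}) gives the splitting
\be
m_1^2-m_2^2=-(\beta_1-\beta_2)\,|F^h|^2\,\frac{s}{z(2z-1)},\qquad z=\frac12\Big(1+\sqrt{1+4\gamma s}\Big).
\label{split}
\ee
The loop series converges to this expression for $|\gamma s|<1/4$.

Putting the one loop K\"ahler potential into the tree level formula would give $s/(1+\gamma s)$ for the last factor. The two expressions differ already at two loops, where they are $s(1-3\gamma s)$ and $s(1-\gamma s)$. At $\gamma s=-0.16$ the full factor is $2.08\,s$ instead of $1.19\,s$. At $\gamma s=0.24$ it is $0.60\,s$ instead of $0.81\,s$. For the light generations this splitting is not altered by the one loop gauge running, so it enters flavor changing processes directly.

\bigskip
\noindent {\bf 4. Conclusion}

\medskip
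Earlier studies of the large vacuum energy generated by many multiplets, and of its effect on the soft terms, rested on a toy model or on one loop. We have summed these effects to all loop orders at leading order in $1/N$, for any K\"ahler potential with bounded couplings. With a sharp supersymmetric cutoff, the matter manifold follows the K\"ahler--Ricci flow, and the K\"ahler potential is then rescaled by $1-\epsilon/3$.

The hidden sector potential energy is indeed nonzero, but the soft terms take their standard form in terms of the full vacuum energy. For the usual string inspired models they are given by Eq.~(\ref{exact}), and dilaton domination obeys the cutoff independent relation (\ref{rule}). When the Ricci eigenvalues of the matter manifold depend on the fields, higher loops can change the flavor violating masses by factors of order one.

These results hold order by order in $\epsilon$ and for the stated class of cutoffs. The terms subleading in $1/N$ remain to be computed, and only an ultraviolet completion can say which cutoff is realized.

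\end{document}
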